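\documentclass[11pt]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue,linktocpage]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\EX}{\mathbf{EX}}
\newcommand{\Exit}{\mathbf{E}\mathrm{xit}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
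\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{Linked manifolds and the image of the exit path functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayala, Francis and Rozenblyum conjectured that finiteness conditions characterise the exit path $\infty$-categories (EPCs) of conically smooth stratified spaces (CSSs). Volpe and Tetik found counterexamples. We solve the underlying realisation problem stably for compact CSSs, and show that it is undecidable unstably. A layered $\infty$-category of any finite depth becomes the EPC of a compact CSS, after its strata and links are multiplied by closed manifolds, if and only if its strata and local links satisfy Poincar\'e duality and the Spivak fibrations of its strata come from vector bundles. Products of spheres suffice as multipliers, and there are no hypotheses on dimensions or fundamental groups. Without the multipliers, no algorithm decides realisability by a compact CSS, even for the sphere $S^{20}$ stratified by a simply connected, locally flat PL submanifold of codimension $4$. After one suspension, the same holds for realisability by arbitrary CSSs.
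\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the founding problems of surgery theory is to recognise the homotopy types of closed smooth manifolds. This paper is about the same problem for singular spaces. The place of smooth manifolds is taken by the conically smooth stratified spaces (CSSs) of Ayala, Francis and Tanaka \cite{AFT}, which are locally of the form $\R^k\times C(Z)$ for compact CSSs $Z$ of smaller depth. The place of the homotopy type is taken by the exit path $\infty$-category (EPC) of MacPherson and Lurie \cite[\S A]{HA}.

Ayala, Francis and Rozenblyum \cite{AFR} showed that $X\mapsto\Exit(X)$ is fully faithful on CSSs. They conjectured that its essential image consists of the finite $\infty$-categories all of whose endomorphisms are invertible \cite[Conjecture 0.0.8]{AFR}. Volpe \cite{Vol} observed that such an $\infty$-category need not have finite local links. Tetik \cite{Tet} described the EPCs of depth $1$ by spans $M\leftarrow L\to N$, called linked spaces, and used them to refute several weakenings of the conjecture. This leaves the question of what should replace it.

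We give two complementary answers. Up to a stabilisation by spheres, the EPCs of compact CSSs have a simple homotopical characterisation in every depth. Without stabilisation, there is no characterisation that an algorithm could check.

\subsection{Main results}

Let us first recall what is known. Call an $\infty$-category $\C$ \emph{$[n]$-layered} if it is equipped with a conservative functor to $[n]=\{0<\dots<n\}$. If no regularity is required, every such $\C$ is the homotopy type of a stratified topological space, by work of Haine \cite{Hai} and Waas \cite{Waa}. At the other extreme, the surgery theory of Browder and Quinn \cite{BQ} (see also Albin--Piazza \cite{AP}) applies to smoothly stratified spaces, but it takes the smooth link bundles as part of its input. Weinberger's theory \cite{Wei} dispenses with these bundles, and its output is correspondingly topological. An $\infty$-category records only the fibre homotopy types of the links. The difficulty is to turn all of them into compatible smooth bundles of compact CSSs.

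Each stratum $\C_q$ of an $[n]$-layered $\infty$-category has a \emph{homotopy boundary} $\partial\C_q\to\C_q$, the classifying space of the $\infty$-category of non-invertible arrows ending in $\C_q$. Each object $x$ has a \emph{link} $\Lk(x)$, the layered $\infty$-category of non-invertible arrows out of $x$. We call $\C$ \emph{Poincar\'e} if every stratum of $\C$, and every stratum of every link, forms a finitely dominated Poincar\'e pair with its homotopy boundary.

For a sequence $K=(K_0,\dots,K_n)$ of non-empty closed smooth manifolds, the \emph{stabilisation} $\C^K$ is obtained by multiplying the $q$-th stratum by $K_0\times\dots\times K_q$, and attaching the new factors to the lower strata by projection. In depth $1$ it turns the linked space $M\leftarrow L\to N$ into
\[
 M\times K_0\longleftarrow L\times K_0\times K_1\longrightarrow N\times K_0\times K_1 .
\]
Thus $K_0$ multiplies the whole space and $K_1$ multiplies the local links.

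\begin{theorem*}[\ref{thm:stable}]
For an $[n]$-layered $\infty$-category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is Poincar\'e, and the Spivak fibration of each $(\C_q,\partial\C_q)$ admits a vector bundle reduction.
\item Some stabilisation of $\C$ is equivalent to the EPC of a compact CSS.
\item For every $m$, there is such a stabilisation in which each $K_q$ is a product of three spheres of dimensions greater than $m$.
\end{enumerate}
\end{theorem*}

Beyond duality, then, the only stable obstruction is one class in the finite group $[\C_q,B(\mathrm{G}/\mathrm{O})]$ for each $q$. No compatibility between the reductions on different strata is required. The functor $\C^K\to\C$ has a section, and in (3) its fibres are as highly connected as we wish.

In depth $0$ the theorem is a classical consequence of Spivak's construction \cite{Spi}: a thickening of a finite Poincar\'e complex $Y$ with the right tangent bundle has boundary equivalent to $Y\times S^k$. We carry this out relative to the lower strata. First we thicken the top stratum to a manifold with corners whose faces fibre over the lower strata, and which has one further, free, face. Here we use the fibre smoothing theorem that originates with Casson--Gottlieb \cite{CG} and Dwyer--Weiss--Williams \cite{DWW}. Duality of the links then shows that the free face and all of its corners are governed by a single spherical fibration, and duality of the stratum identifies that fibration. When it is trivial, the free face serves as the new top stratum.

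\subsection{Undecidability}

The counterexamples of \cite{Tet} are not Poincar\'e. In the first class, the local links have infinitely many components. In the other two, the top stratum is contractible and the link can be taken to be a closed manifold which is not a homology sphere. One might hope that duality, together with a list of further computable obstructions, describes the essential image itself. This is not so.

\begin{theorem*}[\ref{thm:undecidable}]
There is an algorithm which assigns to each integer polynomial $f$ a closed, $3$-connected, locally flat PL submanifold $B_f^{16}\subset S^{20}$ such that $\Exit(B_f\subset S^{20})$ is the EPC of a compact CSS if and only if $f$ has an integer zero. The EPC of the suspension $S^0\subset\Sigma B_f\subset S^{21}$ is the EPC of a CSS, compact or not, under the same condition.
\end{theorem*}

By Matiyasevich's theorem \cite{Mat} we obtain the following.

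\begin{corollary}
No algorithm decides whether the EPC of a compact, conically stratified polyhedron lies in the essential image of $\Exit$ on CSSs, or in its essential image on compact CSSs.
\end{corollary}

The $\infty$-categories $\Exit(B_f\subset S^{20})$ have two simply connected strata and trivial link fibration $B_f\times S^3\to B_f$, so the word problem plays no role. They all satisfy the conditions of the first theorem.

The closest precedent is the work of Manin and Weinberger \cite{MW}, who encode Diophantine equations in Pontryagin classes to show that smooth immersibility is undecidable. We borrow that idea, and the device of killing finite obstructions by scaling. In their problem a smooth manifold is given. In ours the strata and the link bundle all vary within their homotopy types, and the equation comes from the signature theorem. To pass from a solution to a smooth model we follow Browder's proof of his embedding theorem \cite{BroE}.

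\begin{remark}
The first theorem concerns compact CSSs. It therefore also governs conical singularities, since $\C^{\triangleleft}$ is the EPC of a CSS exactly when $\C$ is the EPC of a compact one. We do not give a stable characterisation for general non-compact CSSs. Our proofs do not use the fully-faithfulness of $\Exit$.
\end{remark}

\subsubsection*{Conventions}
Limits, colimits and natural transformations of diagrams of spaces are taken in the $\infty$-category of spaces. A map of spaces is regarded as a pair by way of its mapping cylinder. Manifolds may be empty and may have components of different dimensions, and fibre bundles may have empty fibres. The strata of a CSS are manifolds without boundary. We write $M^\circ$ for the interior of $M$, and use Lurie's model for $\Exit$.

\section{Poincar\'e $\infty$-categories}

Let $\C$ be $[n]$-layered. For $\emptyset\neq S\subseteq[n]$, let $\C[S]$ be the space of sections of $\C\to[n]$ over $S$, so that $\C_p=\C[\{p\}]$. The functor $S\mapsto\C[S]$ is contravariant. If $p<q$ are the two largest elements of $S$, then
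\begin{equation}\label{eq:segal}
 \C[S]\xrightarrow{\ \sim\ }\C[S\smallsetminus\{q\}]\times_{\C_p}\C[\{p,q\}].
\end{equation}
A functor satisfying \eqref{eq:segal} is called a \emph{d\'ecollage}. By Barwick--Glasman--Haine \cite[Theorem 2.7.4]{BGH}, $\C\mapsto\C[-]$ is an equivalence from $[n]$-layered $\infty$-categories to d\'ecollages. We use the same language over any finite linear order.

\begin{definition}
For $x\in\C_p$, the \emph{link} $\Lk(x)\subset\C_{x/}$ is the full subcategory on the non-invertible arrows. It is layered over $\{p+1,\dots,n\}$, and $\Lk(x)[S]$ is the fibre of $\C[\{p\}\cup S]\to\C_p$ over $x$. Its strata are the \emph{local links} at $x$. The \emph{homotopy boundary} of $\C_q$ is the map
\[
 \partial\C_q\coloneqq\colim_{\emptyset\neq T\subseteq[q-1]}\C[T\cup\{q\}]\longrightarrow\C_q .
\]
\end{definition}

\begin{lemma}\label{lem:arrows}
The space $\partial\C_q$ is the classifying space of the $\infty$-category $\A$ of arrows of $\C$ from $\C_{<q}$ to $\C_q$.
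\end{lemma}

\begin{proof}
The source functor $\A\to\C_{<q}$ is a right fibration, so $\A$ is $[q-1]$-layered. Since $\C_q$ is a groupoid, $\A[T]\simeq\C[T\cup\{q\}]$. For a space $Y$, the d\'ecollage of $Y\times[q-1]$ is constant with value $Y$. Hence
\[
 \Map(\A,Y)\simeq\Map_{/[q-1]}(\A,Y\times[q-1])\simeq\Map(\colim\nolimits_T\A[T],Y).\qedhere
\]
\end{proof}

We use Poincar\'e pairs in the sense of Wall \cite{Wal}; see \cite[Definition 1.1]{KQS}. Thus duality holds with all local coefficients, both for the pair and for its boundary. The boundary may be empty, and the formal dimension may depend on the component.

\begin{definition}
We call $\C$ \emph{Poincar\'e} if $(\A_q,\partial\A_q)$ is a Poincar\'e pair of finitely dominated spaces for every $q$, whenever $\A=\C$ or $\A=\Lk(x)$ for an object $x$. We call it \emph{linear Poincar\'e} if, moreover, the Spivak fibration $\C_q\to B\mathrm{G}$ of each $(\C_q,\partial\C_q)$ lifts to $B\mathrm{O}$.
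\end{definition}

We will use the following standard facts about a conically stratified space $X$; see \cite[Proposition A.7.9]{HA} and \cite[\S 3.1]{Vol}. If $\R^k\times C(Z)$ is a conical chart centred at $x$, with $Z$ conically stratified, then the radial paths give an equivalence
\begin{equation}\label{eq:radial}
 \Exit(Z)\xrightarrow{\ \sim\ }\Lk(x).
\end{equation}
If the strata of $X$ are manifolds, a conservative functor $\Exit(X)\to[n]$ is constant on connected strata and increases strictly along incidences. It therefore defines a stratification $X\to[n]$ with the same EPC, whose strata $X_q$ are disjoint unions of connected strata of $X$.

\begin{lemma}\label{lem:boundary}
Let $X$ be a compact CSS, or a closed PL manifold stratified by a closed locally flat PL submanifold. Let $\C=\Exit(X)\to[n]$ be conservative. If $X_q$ is the interior of a compact manifold $Y$, then $(\C_q,\partial\C_q)\simeq(Y,\partial Y)$.
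\end{lemma}

\begin{proof}
Let $\cF$ be a local system of spaces on $X_q\simeq Y$, and let $j\colon X_q\to X_{\leq q}$ be the inclusion. In a conical chart, the sections of $j_*\cF$ over the product of a ball and a subcone do not depend on their sizes. So $j_*\cF$ is constructible, and under the equivalence of \cite[Theorem A.9.3]{HA} it corresponds to the right Kan extension of $\cF$. By Lemma \ref{lem:arrows},
\[
 \Gamma(X_{<q};j_*\cF)\simeq\lim_{x\in\C_{<q}}\ \lim_{(x\to y)\in\Lk(x)_q}\cF(y)\simeq\Gamma(\partial\C_q;\cF).
\]
By \cite[Corollary 7.1.5.6]{HTT}, the left-hand side is also the colimit of $\Gamma(U\cap X_q;\cF)$ over the open neighbourhoods $U$ of $X_{<q}$ in $X_{\leq q}$. The sets $U\cap X_q$ are the complements of the compact subsets of $Y^\circ$, and the open collars are cofinal among them. Thus $\Gamma(\partial\C_q;\cF)\simeq\Gamma(\partial Y;\cF)$ naturally in $\cF$. Now apply the Yoneda lemma in spaces over $Y$.
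\end{proof}

\begin{proposition}\label{prop:necessary}
The EPC of a compact CSS is linear Poincar\'e with respect to any conservative functor to $[n]$.
\end{proposition}

\begin{proof}
Unzipping $X_{\leq q}$ along $X_{<q}$ exhibits $X_q$ as the interior of a compact smooth manifold with corners \cite[\S 7.3]{AFT}. So Lemma \ref{lem:boundary} gives the conditions on the strata. By \eqref{eq:radial} the links are again EPCs of compact CSSs, and the same argument applies to them.
\end{proof}

\begin{construction}
Let $K=(K_0,\dots,K_n)$ be non-empty closed smooth manifolds, and put $K_{\leq q}=K_0\times\dots\times K_q$. The \emph{stabilisation} $\C^K$ is given by the d\'ecollage
\[
 \C^K[S]=\C[S]\times K_{\leq\max S},
\]
with the projections as structure maps on the second factor. A choice of base points in the $K_q$ gives a section of $\C^K\to\C$.
\end{construction}

\begin{lemma}\label{lem:destabilise}
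$\C^K$ is linear Poincar\'e if and only if $\C$ is.
\end{lemma}

\begin{proof}
We have $(\C^K_q,\partial\C^K_q)\simeq(\C_q,\partial\C_q)\times K_{\leq q}$. The link of an object over $x\in\C_p$ is the stabilisation of $\Lk(x)$ by $(K_{p+1},\dots,K_n)$. Multiplication by a non-empty closed manifold preserves and reflects finite domination. By \cite[Theorem G]{KQS}, a product of finitely dominated pairs is Poincar\'e exactly when both factors are. Finally, the Spivak fibration of a product is the exterior sum of those of the factors. So a reduction for $\C_q$ gives one for $\C_q\times K_{\leq q}$, and conversely by restriction to $\C_q\times\{\ast\}$.
\end{proof}

\section{Linked manifolds of arbitrary depth}

The CSSs we construct will be assembled from manifolds with corners. The structures below are collared versions of Melrose's iterated fibration structures, whose relation to Thom--Mather spaces is treated in \cite{ALMP,DLR}. We give proofs because we need conical smoothness and a computation of the EPC.

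For a finite set $I$, an \emph{$I$-manifold} is a compact smooth manifold with corners $W$ whose boundary is a union of faces $\partial_iW$, $i\in I$, such that a point of codimension $k$ lies on exactly $k$ of them. It comes with \emph{collars}: pairwise commuting germs of vector fields $\xi_i$ along $\partial_iW$, where $\xi_i$ points inwards along $\partial_iW$ and is tangent to the other faces. We write $W_T=\bigcap_{i\in T}\partial_iW$, with $W_\emptyset=W$. For small $\varepsilon$, the flows identify a neighbourhood of $W_T$ with $W_T\times[0,\varepsilon)^T$. We denote the resulting collar coordinates by $\rho_i$.

\begin{definition}\label{def:linked}
A \emph{linked manifold} $\fM=(M_0,\dots,M_n)$ consists of a $\{0,\dots,q-1\}$-manifold $M_q$ for each $q$, and of smooth fibre bundles $\pi_{pq}\colon\partial_pM_q\to M_p$ for $p<q$. We require the following of $W=M_q$ and $\pi_p=\pi_{pq}$.
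\begin{itemize}
\item[(L1)] For $r<p$ we have $\pi_p^{-1}(\partial_rM_p)=\partial_rW\cap\partial_pW$, and $\pi_{rp}\pi_p=\pi_r$ on this set. Moreover $d\pi_p(\xi_r)=\xi_r$.
\item[(L2)] For every face index $s>p$ of $W$ we have $d\pi_p(\xi_s)=0$.
\end{itemize}
\end{definition}

For $q=\max S$, put $\fM[S]=(M_q)_{S\smallsetminus\{q\}}$. For $S'\subseteq S$ with $p=\max S'$, map $\fM[S]$ to $\fM[S']$ by the inclusion if $p=q$, and by $\pi_{pq}$ otherwise. By (L1) this is a functor, and \eqref{eq:segal} holds for it as a strict pullback along a fibre bundle. It therefore defines an $[n]$-layered $\infty$-category, which we call $\EX(\fM)$ as in \cite{Tet}.

The \emph{blow-down} $|\fM|$ is the quotient of $\coprod_qM_q$ by the relations $z\sim\pi_{pq}(z)$. It is an iterated adjunction space of compact manifolds, hence compact and metrisable. It is stratified over $[n]$ with strata $M_q^\circ$.

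\begin{proposition}\label{prop:blowdown}
The blow-down $|\fM|$ is a compact CSS, and $\EX(\fM)\simeq\Exit(|\fM|)$.
\end{proposition}

For $x\in M_p^\circ$, the fibres $Z^x_q=\pi_{pq}^{-1}(x)$ with $q>p$ form a linked manifold $\fZ^x$, indexed by $\{p+1,\dots,n\}$. We first check that it varies locally trivially.

\begin{lemma}\label{lem:trivial}
Locally on $M_p^\circ$, the bundles $\pi_{pq}$, $q>p$, have simultaneous trivialisations which preserve the faces, the collars, and the projections $\pi_{sq}$ for $p<s<q$.
\end{lemma}

\begin{proof}
Let $v$ be a vector field with compact support in $M_p^\circ$. By induction on $q$ we construct a lift $v_q$ of $v$ to $\partial_pM_q$ such that, for $p<s<q$, it is tangent to the face $\partial_s$, commutes with $\xi_s$, and is $\pi_{sq}$-related to $v_s$.

These conditions can be met locally. At a point on none of these faces, take any lift. At a point which lies exactly on the faces indexed by $T\neq\emptyset$, let $t=\max T$. Lift $v_t$ along $\pi_{tq}$ within the corner indexed by $T$, and extend the lift constantly along the collars. By (L1) the result is related to $v_t$ on the face $\partial_t$. For the other $s\in T$, and for $s=p$, the map $\pi_{sq}$ is independent of $\rho_t$ and equals $\pi_{st}\pi_{tq}$ where $\rho_t=0$. So the lift is also related to $v_s$ and to $v$.

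Patch the local lifts with a partition of unity which is constant along the collars near the faces. The flows of such lifts of local coordinate fields give the trivialisations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowdown}]
We construct the atlas by induction on $n$. At the same time we show that a smooth family of isomorphisms of linked manifolds induces a conically smooth family of isomorphisms of blow-downs.

For small $\varepsilon$, the image in $|\fM|$ of $M_p^\circ$ and of the collars $\pi_{pq}^{-1}(M_p^\circ)\times[0,\varepsilon)$, $q>p$, is an open neighbourhood of $M_p^\circ$. By (L1) and Lemma \ref{lem:trivial}, it is locally of the form $V\times C(|\fZ^x|)$, with $V\subseteq M_p^\circ$ open and with cone coordinate $\rho_p$. Here $|\fZ^x|$ is a compact CSS by induction. We take these as charts.

Away from its cone locus, such a chart is $V\times(0,\varepsilon)\times|\fZ^x|$. By (L1), the charts it inherits from $|\fZ^x|$ around the $q$-th stratum are among those we have chosen for $M_q^\circ$. It thus suffices to compare two charts centred on the same stratum, near that stratum. They differ by a map
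\[
 (v,[t,z])\longmapsto(\varphi(v),[t,g_v(z)]),
\]
where $\varphi$ is a diffeomorphism and $g$ is induced by a smooth family of isomorphisms of links. By induction $g$ is conically smooth, and hence so is this fibrewise cone on $g$ \cite[\S 3]{AFT}. A family of isomorphisms of $\fM$ has the same local form, which completes the induction.

We now compute the EPC. The space $\Exit(|\fM|)[S]$ is the space of stratum-preserving maps $\Delta^S\to|\fM|$, where $t\in\Delta^S$ lies in the stratum indexed by its last non-zero coordinate. Rescale the $\xi_i$ so that the collars are defined for $\rho_i\leq1$. Let $q=\max S$ and $T=S\smallsetminus\{q\}$. For $z\in\fM[S]$ and $\lambda\in[0,1]^T$, define $h(z,\lambda)\in M_q$ by changing the collar coordinates of $z$ as follows. For $s\in T$, set $\rho_s=\lambda_s/2$. For every other $s<q$ whose collar contains $z$, replace $\rho_s$ by $(1+\rho_s)/2$.

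Consider the quotient map $[0,1]^T\to\Delta^S$ given by
\[
 t_s=(1-\lambda_s)\prod_{r\in T,\ r<s}\lambda_r\quad(s\in T),\qquad t_q=\prod_{r\in T}\lambda_r .
\]
If $s$ is the first index with $\lambda_s=0$, then $t$ lies in the $s$-th stratum, and the quotient map forgets exactly the $\lambda_r$ with $r>s$. In that case $h(z,\lambda)\sim\pi_{sq}h(z,\lambda)\in M_s^\circ$, which by (L2) is also independent of these $\lambda_r$. So $h$ descends to a stratum-preserving map
\[
 \fM[S]\times\Delta^S\longrightarrow|\fM|.
\]
These maps are natural in $S$. For the omission of $s\in T$, put $\lambda_s=1$. For the omission of $q$, put $\lambda_{\max T}=0$ and use (L1) and (L2).

We have obtained a map of d\'ecollages $\fM[-]\to\Exit(|\fM|)[-]$. For $S=\{q\}$ it is the homotopy equivalence that pushes $M_q$ into its interior. For $S=\{p,q\}$, on the fibre over $x\in M_p^\circ$, it pushes $Z^x_q$ into the interior of the fibre over the displaced point, and then takes radial paths. This is an equivalence by \eqref{eq:radial}. By \eqref{eq:segal}, the map is an equivalence for all $S$.
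\end{proof}

\section{Stable realisation}

\begin{theorem}\label{thm:stable}
For an $[n]$-layered $\infty$-category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is linear Poincar\'e.
\item Some stabilisation $\C^K$ is equivalent to the EPC of a compact CSS.
\item For every $m$ there is a linked manifold $\fM$ with $\C^K\simeq\Exit(|\fM|)$, where each $K_q$ is a product of three spheres of dimensions greater than $m$.
\end{enumerate}
\end{theorem}

The proof will add one stratum at a time. It uses two results from the literature.

\begin{lemma}[fibre smoothing]\label{lem:smoothing}
Let $E\to M$ be a fibration with finitely dominated fibres over a compact smooth manifold with corners, and let $a$ be odd. Then $E\times S^a\times S^a\to M$ is fibre homotopy equivalent to a smooth bundle of compact manifolds, possibly with boundary.
\end{lemma}

\begin{proof}
The fibres of $E\times S^a\to M$ are homotopy finite by Gersten's product formula \cite{Ger}. By Klein--Williams \cite[Theorem H]{KW} (see also \cite[Corollary 5.2.5]{WW}), a fibration with homotopy finite fibres becomes fibre homotopy equivalent to a bundle of compact smooth manifolds after multiplication by a finite complex of Euler characteristic zero. Over a smooth base, the transition functions can be taken to be smooth.
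\end{proof}

\begin{lemma}[{Spivak's lemma for pairs, \cite[Theorem E]{KQS}}]\label{lem:spivak}
Let $Z$ be a compact connected smooth manifold whose boundary is the union of two faces $A$ and $F$. Suppose that $(Z,F)$ and $(A,A\cap F)$ are $2$-connected, and that $(Z,A)$ is a Poincar\'e pair of formal dimension $d$. Then the homotopy fibres of $F\to Z$ are spheres of dimension $\dim Z-d-1$, and $A\cap F\to A$ is the homotopy pullback of $F\to Z$.
\end{lemma}

\subsection{Thickenings}

Fix a linked manifold $\fM'=(M_0,\dots,M_{n-1})$, an $[n]$-layered $\infty$-category $\C$ with $\C_n$ connected, and an identification $\C_{<n}\simeq\EX(\fM')$. For $T\subseteq[n-1]$ write
\[
 M_T=\fM'[T],\qquad E_T=\C[T\cup\{n\}],
\]
where $M_\emptyset$ is a point. There are natural maps $E_T\to M_T$. We abbreviate the subscript $\{p\}$ to $p$ and the subscript $\emptyset$ to $-1$, and we put $\max\emptyset=-1$. Then \eqref{eq:segal} reads
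\begin{equation}\label{eq:segalE}
 E_T\simeq M_T\times_{M_p}E_p,\qquad p=\max T.
\end{equation}

\begin{definition}
A \emph{thickening} of $\C$ over $\fM'$ is a $\{0,\dots,n-1,\infty\}$-manifold $W$, with smooth fibre bundles $\pi_p\colon\partial_pW\to M_p$ for $0\leq p<n$ satisfying (L1) and (L2), together with equivalences $f_T\colon W_T\to E_T$ over $M_T$ which are natural in $T\subseteq[n-1]$. We call $\partial_\infty W$ its \emph{free face}.
\end{definition}

Here (L2) includes the index $s=\infty$. Consequently $(M_0,\dots,M_{n-1},\partial_\infty W)$ is a linked manifold. If $W$ is a thickening then so is $W\times D^j$, whose free face is $\partial_\infty W\times D^j\cup W\times S^{j-1}$ with its corner rounded. The rounding involves only $\rho_\infty$ and the radius of the disc, so it respects the other collars and the projections.

\begin{proposition}\label{prop:thickening}
Suppose that, for $-1\leq p<n$, the map $E_p\to M_p$ is equivalent to a smooth bundle of compact manifolds with boundary. Then for every vector bundle $\tau$ on $\C_n$ there is a thickening $W$ whose tangent bundle is stably isomorphic to $f_\emptyset^*\tau$.
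\end{proposition}

\begin{proof}
We also write $\tau$ for its pullbacks to the $E_T$. We construct the faces $W_p$ in the order $p=n-1,\dots,0$, and finally $W=W_{-1}$. Before step $p$ we have the following data.
\begin{itemize}
\item[(a)] A manifold with corners $N$ of pure dimension, with collared faces indexed by $\{0,\dots,n-1,\infty\}$. The faces $\partial_sN$ with $p<s<n$ are compact, and $N$ is the union of their open collars. There are submersions $\pi_r\colon\partial_rN\to M_r$, $0\leq r<n$, satisfying (L1) and (L2). Those with $r>p$ are bundles by Ehresmann's theorem.
\item[(b)] Natural equivalences $f_T\colon N_T\to E_T$ over $M_T$ for all $T\subseteq[n-1]$ with $\max T>p$.
\item[(c)] A stable isomorphism $\Tan N\cong f^*\tau$, where $f\colon N\simeq\bigcup_{p<s<n}\partial_sN\to\C_n$ is assembled from the $f_T$.
\end{itemize}
For $p=n-1$ we take $N=\emptyset$. At any time we may shorten the collars, or replace $N$ by $N\times D^j$.

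\smallskip
\noindent\emph{The prescribed part of $W_p$.} The manifold $N_p$, which is $N$ itself if $p=-1$, is a collar neighbourhood of
\[
 A=\bigcup_{p<s<n}N_p\cap\partial_sN.
\]
Choose a smooth function $\chi$ with $\chi(0)=0$, with $\chi'>0$ on $[0,\varepsilon/2)$, and with $\chi=1$ from $\varepsilon/2$ on. Let $g=\prod_{p<s<n}\chi(\rho_s)$, where a factor is read as $1$ outside the corresponding collar. Inside $N_p$, put
\[
 P=\{g\leq\tfrac12\},\qquad H=\{g=\tfrac12\}.
\]
The vector field $\sum_{p<s<n}\chi'(\rho_s)\xi_s$ is vertical for $\pi_p$ and transverse to $H$, and its flow lines in $P$ run from $A$ to $H$. Hence $H\to M_p$ is a smooth bundle of compact manifolds, with fibrewise boundary $H\cap\partial_\infty N$, and the inclusions $A\subseteq P\supseteq H$ are equivalences over $M_p$. The data (b) give a map $\alpha\colon P\simeq A\to E_p$ over $M_p$. The datum (c) gives a stable isomorphism $\Tan P\cong\alpha^*\tau$.

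\smallskip
\noindent\emph{Filling in.} Choose a smooth bundle of compact manifolds $V\to M_p$ and an equivalence $e\colon V\to E_p$ over $M_p$. After replacing $V$ by a suitable disc bundle over it, we may assume that $V$ has pure dimension and that there is a stable isomorphism $\Tan V\cong e^*\tau$. Choose a smooth map $\beta$ over $M_p$ from $H$ to the fibrewise interior of $V$, and a homotopy $e\beta\simeq\alpha|_H$ over $M_p$.

Pairing $\beta$ with an embedding of $H$ in the interior of a disc $D^l$ gives an embedding $H\to V\times D^l$ over $M_p$. The homotopy and the two stable isomorphisms with $\tau$ determine a stable trivialisation of its normal bundle. For large $l$ this comes from an actual trivialisation. A fibrewise tubular neighbourhood is then a codimension-$0$ embedding $H\times D^j\to V\times D^l$ over $M_p$, under which the two stable isomorphisms are homotopic. Replace $N$ by $N\times D^j$ and put
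\[
 W_p=(P\times D^j)\cup_{H\times D^j}(V\times D^l\times[0,1]),
\]
where the gluing takes place in $V\times D^l\times\{0\}$. (If $H$ is empty, we simply choose $j$ and $l$ so that the dimensions match.) The faces of $W_p$ with indices $p<s<n$ are those of $P\times D^j$. The rest of the fibrewise boundary is declared free. We round its corners fibrewise and choose a vertical collar for it, extending the given ones near $A\times D^j$.

Now $W_p\to M_p$ is a smooth bundle. The maps $\alpha$ and $e$ combine to a map $f_p\colon W_p\to E_p$ over $M_p$ which extends $\alpha$. It is an equivalence because $e$ and $H\subseteq P$ are. The stable isomorphisms combine to $\Tan W_p\cong f_p^*\tau$. If $p=-1$, the proof is complete.

\smallskip
\noindent\emph{Restoring the hypotheses.} Let $p\geq0$. For $r<p$, the $r$-th face of $W_p$ is the preimage of $\partial_rM_p$. To collar these faces, let $c\colon M_p\to M_p$ act on each collar coordinate by a fixed smooth function which vanishes near $0$ and is the identity near $\varepsilon$. The bundle $c^*W_p$, with its vertical collars, is a product along shorter collars of $M_p$. The map $c$ is homotopic to the identity by moving along the collars, and $P$ is already a product along them. So there is a bundle isomorphism $c^*W_p\cong W_p$ which is the canonical one near $A\times D^j$. Transporting the collars along it gives commuting collars on $W_p$ which extend the given ones and satisfy (L1) and (L2).

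Shorten all collars to a length $\varepsilon'$ so small that $N_p$ becomes an open subset of $W_p$. Glue $W_p\times[0,\varepsilon')$ to $N$ along the collar $N_p\times[0,\varepsilon')$. For $r<p$, extend $\pi_r$ over the new part as $\pi_{rp}\pi_p$, constantly in $\rho_p$. This agrees with the old $\pi_r$ by (L1) and (L2), and it inherits these two properties from $\fM'$ and $\pi_p$. We have obtained (a) for $p-1$.

For $\max T=p$, the new corner $W_T$ is the restriction of the bundle $W_p$ to $M_T$. The colimit of the $W_{T'}$ with $T'\supset T$ and $\max T'>p$ is their union, which is the restriction of $A\times D^j$ to $M_T$. To extend the natural transformation (b) is therefore to give maps $W_T\to E_T$ under these unions and over $M_T$, naturally in the $T$ with $\max T=p$. By \eqref{eq:segalE}, this is the same as giving a single map $W_p\to E_p$ under $A\times D^j$ and over $M_p$. We take $f_p$. The resulting $f_T$ are base changes of $f_p$, and so are equivalences. This gives (b). The stable isomorphisms on $N$ and on $W_p$ agree on the overlap, which gives (c).
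\end{proof}

\subsection{The free face}

Poincar\'e duality enters in the following step.

\begin{proposition}\label{prop:free}
Suppose that $\C$ is Poincar\'e. Let $W'$ be a thickening whose stable normal bundle is a reduction of the Spivak fibration of $(\C_n,\partial\C_n)$. For every sufficiently large $k$ there is a $j$ such that the free face $F$ of $W=W'\times D^j$ admits a map $u\colon F\to S^k$ for which
\[
 (\mathrm{incl},u)\colon F_T\longrightarrow W_T\times S^k
\]
is an equivalence for all $T\subseteq[n-1]$.
\end{proposition}

\begin{proof}
Multiplication by $D^j$ replaces the homotopy fibres of the inclusion of the free face by their joins with $S^{j-1}$. The same is true over any union of faces, and over any fibre of a $\pi_p$. We take $j\geq3$, so that all of these inclusions are $2$-connected.

We claim that $F_T\to W_T$ is the homotopy pullback of $F_p\to W_p$ whenever $p\in T$ or $p=-1$. We argue by downward induction on $p$. Put
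\[
 A_p=\bigcup_{p<s<n}W_p\cap\partial_sW.
\]
Let $J_p$ be the poset of those $T\neq\{p\}$ with $\min T=p$; for $p=-1$, let it consist of all non-empty $T$. Then $A_p$ is the colimit of the $W_T$ with $T\in J_p$, and $F\cap A_p$ is the colimit of the corresponding $F_T$. Two sets $T\subseteq T'$ in $J_p$ have a common element $s>p$. By the claim for $s$ and cancellation of pullbacks, $F_{T'}\to W_{T'}$ is the pullback of $F_T\to W_T$. Descent for colimits of spaces \cite[Theorem 6.1.3.9]{HTT} now shows that, for $T\in J_p$, the map $F_T\to W_T$ is the pullback of $F\cap A_p\to A_p$.

The $f_T$ identify the fibre of $(W_p,A_p)$ over $x\in M_p$ with $(\Lk(x)_n,\partial\Lk(x)_n)$ if $p\geq0$, and with $(\C_n,\partial\C_n)$ if $p=-1$. These are Poincar\'e pairs. Lemma \ref{lem:spivak}, applied to each component of each fibre, shows that $F\cap A_p\to A_p$ is the pullback of $F_p\to W_p$. This proves the claim if $p=\min T$ or $p=-1$. For general $T\ni p$, let $T'=T\cap\{p,\dots,n-1\}$ and $s=\max T$. The maps $F_T\to W_T$ and $F_{T'}\to W_{T'}$ are the restrictions of the map $F_s\to W_s$ of bundles over $M_s$ to $M_T\subseteq M_{T'}$. So the first is a pullback of the second, and the claim follows.

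By Lemma \ref{lem:spivak}, $F\to W$ is equivalent to a spherical fibration $\sigma$. Its fibre is $S^k$ with $k=\dim W-d-1$, where $d$ is the formal dimension of $(\C_n,\partial\C_n)$. By the claim for $p=-1$, it remains to trivialise $\sigma$.

Embed $W$ in a sphere with normal bundle $\nu$, and write $A=A_{-1}$. The Pontryagin--Thom collapse is a map of degree one from that sphere to $W^\nu/(\partial W)^\nu$. The pairs $(W,F)$ and $(A,A\cap F)$ are the disc--sphere pairs of $\sigma$ and $\sigma|_A$, so
\[
 W^\nu/(\partial W)^\nu\simeq W^{\nu\oplus\sigma}/A^{\nu\oplus\sigma}.
\]
By the uniqueness of the Spivak fibration \cite[\S 3]{Wal}, $\nu\oplus\sigma$ is the Spivak fibration of $(W,A)\simeq(\C_n,\partial\C_n)$. By hypothesis so is $\nu$. Hence $\sigma$ is stably trivial. Increasing $j$ by one suspends $\sigma$ fibrewise, so $\sigma$ is trivial for all large $j$. A trivialisation provides $u$.
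\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Proposition \ref{prop:blowdown} shows that (3) implies (2). Proposition \ref{prop:necessary} and Lemma \ref{lem:destabilise} show that (2) implies (1).

Assume (1), and fix an odd number $a>m$. We find $K$ and $\fM$ with $\C^K\simeq\EX(\fM)$ by induction on $n$, starting from the empty case $n=-1$. This suffices by Proposition \ref{prop:blowdown}. The $\infty$-category $\C_{<n}$ is linear Poincar\'e, so its stabilisation by some $(K_0,\dots,K_{n-1})$ of the required form is $\EX(\fM')$ for a linked manifold $\fM'$. Let $\C'$ be the stabilisation of $\C$ by $(K_0,\dots,K_{n-1},S^a\times S^a)$. It is linear Poincar\'e by Lemma \ref{lem:destabilise}, and $\C'_{<n}\simeq\EX(\fM')$.

By Lemma \ref{lem:smoothing}, the maps $E_p\to M_p$ associated with $\C'$ are equivalent to smooth bundles of compact manifolds. The same then holds for their parts lying over any one of the finitely many components of $\C'_n$. For each component, apply Proposition \ref{prop:thickening} with $\tau$ a stable inverse of a reduction of the Spivak fibration. Then apply Proposition \ref{prop:free}, with the same $k>m$ for all components. Let $M_n$ be the disjoint union of the free faces.

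Now $\fM=(M_0,\dots,M_n)$ is a linked manifold, and there are equivalences
\[
 \fM[T\cup\{n\}]\simeq\C'[T\cup\{n\}]\times S^k
\]
over $M_T$, natural in $T\subseteq[n-1]$. They extend the given equivalence of d\'ecollages over $[n-1]$ to an equivalence $\EX(\fM)\simeq\C^K$, where $K_n=S^a\times S^a\times S^k$.
\end{proof}

\begin{remark}
The reductions were chosen freely in the proof. So, given any vector bundles $\nu_q$ on the $\C_q$ which reduce the Spivak fibrations, we can arrange that the stable normal bundle of the $q$-th stratum is the pullback of $\nu_q$. The existence of reductions is not automatic, already for $n=0$, by an example of Gitler and Stasheff \cite{GS}.
\end{remark}

\section{Submanifolds and Diophantine equations}

\begin{theorem}\label{thm:undecidable}
There is an algorithm which assigns to each integer polynomial $f$ a triangulated pair $(S^{20},B_f)$, where $B_f$ is a closed, $3$-connected, locally flat PL submanifold of dimension $16$. Its EPC $\C_f$ is linear Poincar\'e, has simply connected strata, and has trivial link fibration. The following are equivalent.
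\begin{enumerate}
\item $f$ has an integer zero.
\item $\C_f$ is the EPC of $S^{20}$ stratified by a closed smooth submanifold.
\item $\C_f$ is the EPC of a compact CSS.
\item The EPC of the suspension $S^0\subset\Sigma B_f\subset S^{21}$ is the EPC of a CSS, compact or not.
\end{enumerate}
\end{theorem}

We first construct a supply of submanifolds, and then show that their realisability is controlled by one quartic equation.

\subsection{The submanifolds}

Call a closed oriented PL submanifold $B^{16}\subset S^{18}$ \emph{admissible} if it is simply connected and its homology is free and concentrated in degrees divisible by $4$. We do not ask that it be locally flat in $S^{18}$. It is locally flat in $S^{20}=S^{18}\ast S^1$, by Zeeman's unknotting theorem \cite{Zee}. We write $N=S^{20}\smallsetminus B$ and $\C(B)=\Exit(B\subset S^{20})$.

\begin{lemma}\label{lem:span}
If $B$ is admissible, then $N$ is simply connected, and its reduced cohomology lies in odd degrees. The $\infty$-category $\C(B)$ is linear Poincar\'e, and its d\'ecollage has the form $B\xleftarrow{\mathrm{pr}}B\times S^3\to N$.
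\end{lemma}

\begin{proof}
The first statement follows from general position and Alexander duality. The space $N$ is homotopy equivalent to the double suspension of $S^{18}\smallsetminus B$. Suspending a generator $S^{18}\smallsetminus B\to S^1$ of the first cohomology twice gives a map $N\to S^3$ which generates $H^3(N)\cong\Z$. It has degree $\pm1$ on the meridians of $B$. By \eqref{eq:radial}, these are the homotopy fibres of $\C(B)[\{0,1\}]\to B$, so this fibration is trivial. By Lemma \ref{lem:boundary}, the pair $(N,B\times S^3)$ is equivalent to the exterior of $B$ with its boundary. Thus $\C(B)$ is Poincar\'e. The Spivak fibration of the exterior is trivial since it has codimension $0$ in the sphere. That of $B$ is the stabilised link fibration, which is also trivial.
\end{proof}

\begin{lemma}\label{lem:supply}
Let $\Phi$ be a quartic form in $r\geq1$ variables with integer coefficients, and let $t\geq0$ be an integer. There is an admissible $B$ with an isomorphism $H^4(B;\Z)\cong\Z^r$ such that
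\[
 \langle y^4,[B]\rangle=24\,\Phi(y)\quad\text{for all }y,\qquad\sign(B)=8t.
\]
A triangulation of such a pair $(S^{18},B)$ can be computed from $\Phi$ and $t$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum_{j=1}^s\ell_{j1}\ell_{j2}\ell_{j3}\ell_{j4}$, where each $\ell_{ji}$ is a coordinate or its negative. By adding cancelling terms we ensure that every coordinate occurs, so that $\ell\colon\Z^r\to\Z^{4s}$ is a split injection. A product of spheres embeds as a hypersurface, and hence so does the connected sum $H\subset\R^{17}$ of $s$ copies of $(S^4)^4$. We have $H^4(H;\Z)=\Z^{4s}$ and $\langle y^4,[H]\rangle=24\sum_jy_{j1}y_{j2}y_{j3}y_{j4}$.

The kernel of the dual map $\ell^*\colon H_4(H;\Z)\to\Z^r$ is a direct summand. Represent a basis of it by disjoint embedded $4$-spheres in $H$. They bound disjoint $5$-discs in $\R^{17}\times[0,\infty)$ which meet $\R^{17}$ orthogonally along their boundaries. Since $\pi_4(S^{12})=0$, the unit normal of $H$ in $\R^{17}$ extends to a unit normal field on each disc. Its orthogonal complement in the normal bundle thickens the disc to a handle $D^5\times D^{12}$ attached to $H$. Surgery along these handles gives a smooth $B_0\subset\R^{18}$.

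Up to homotopy, the trace of the surgery is obtained from $H$ by attaching $5$-cells along our basis, and from $B_0$ by attaching $12$-cells. So $B_0$ is simply connected, and its homology has the required form in degrees at most $10$, hence in all degrees by Poincar\'e duality. The trace identifies $H^4(B_0;\Z)$ with the image of $\ell$, and the classes $[B_0]$ and $[H]$ agree in it. Thus $\langle y^4,[B_0]\rangle=24\,\Phi(y)$ and $\sign(B_0)=\sign(H)=0$.

Next let $P\subset S^{17}$ be the Milnor fibre of $z_0^3+z_1^5+z_2^2+\dots+z_8^2$. It is $7$-connected with intersection form $\pm E_8$, and its boundary is a homotopy $15$-sphere \cite{Bri}, hence a PL sphere. Coning off $\partial P$ in $D^{18}$ gives a closed $7$-connected PL manifold $Q\subset S^{18}$, which we orient to have signature $8$. Take for $B$ the ambient connected sum of $B_0$ and $t$ copies of $Q$, formed at locally flat points.

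To compute such a pair, search through all finite simplicial pairs together with orientations and bases of $H^4$. Being a PL sphere, being a combinatorial manifold and being simply connected all have finite certificates, and the remaining conditions are decidable. Since a solution exists, a dovetailed search terminates.
\end{proof}

\subsection{The signature equation}

\begin{lemma}\label{lem:kappa}
There is an integer $\kappa\geq1$ with the following property. For every finite complex $B$ of dimension at most $16$ and every $x\in H^4(B;\Z)$, there is an oriented vector bundle $\zeta$ of rank $4$ on $B$ whose sphere bundle is fibre homotopy trivial, and with $p_1(\zeta)=\kappa x$.
\end{lemma}

\begin{proof}
Such bundles, with a trivialisation of the spherical fibration, are classified by $Y=\mathrm{SG}(4)/\SO(4)$, where $\mathrm{SG}(4)$ is the monoid of degree-one self-maps of $S^3$. Comparing the evaluation fibrations over $S^3$ gives $Y\simeq\Omega^3_1S^3/\SO(3)$. The homotopy groups of $\Omega_1^3S^3$ are finite, and $\pi_1\SO(3)\to\pi_4(S^3)$ is an isomorphism. So $Y$ is simply connected, $\pi_iY$ is finite for $i\neq4$, and $\pi_4Y\to\pi_4B\SO(3)\cong\Z$ has finite kernel and cokernel. As $p_1$ is non-zero on the latter group, the homotopy fibre of $p_1\colon Y\to K(\Z,4)$ is simply connected with finite homotopy groups.

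Any class in $H^i(K(\Z,4);G)$, with $i>0$ and $G$ a finite abelian group, is killed by pullback along multiplication by some positive integer. For $G=\Z/p$ with $p$ prime, multiplication by $p$ works, because the cohomology ring is generated by Steenrod operations on the fundamental class. The general case follows by induction on the order of $G$.

Apply this to the successive obstructions in the Moore--Postnikov tower of $p_1$. We find $\kappa$ such that multiplication by $\kappa$ on $K(\Z,4)$ lifts through the first $17$ stages. For a complex of dimension at most $16$ there are no further obstructions.
\end{proof}

Suppose that a vector bundle $\zeta$ has total rational Pontryagin class $1+y$. The inverse of its Hirzebruch class is then
\begin{equation}\label{eq:tanh}
 \cL(\zeta)^{-1}=\frac{\tanh\sqrt y}{\sqrt y}=1-\frac y3+\frac{2y^2}{15}-\frac{17y^3}{315}+\frac{62y^4}{2835}-\cdots.
\end{equation}

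\begin{proposition}\label{prop:equation}
Let $B$ be admissible, and consider the equation
\begin{equation}\label{eq:signature}
 \tfrac{62}{2835}\langle y^4,[B]\rangle=\sign(B).
\end{equation}
\begin{enumerate}
\item If $\C(B)$ is the EPC of a compact CSS, then \eqref{eq:signature} has a solution $y\in H^4(B;\Z)$.
\item If \eqref{eq:signature} has a solution $y\in\kappa H^4(B;\Z)$, then $\C(B)$ is the EPC of $S^{20}$ stratified by a closed smooth submanifold.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Such a CSS has two connected strata. The lower one is a closed smooth manifold $B'$. Unzipping along it gives a compact smooth manifold $N'$ and a smooth bundle $\pi\colon L=\partial N'\to B'$. The d\'ecollage of the EPC is $B'\leftarrow L\to N'$ \cite[Lemma 3.3.5]{AFR}, \cite[\S 5]{Tet}, so this span is equivalent to the one in Lemma \ref{lem:span}. In particular $B'\simeq B$, and we orient $B'$ accordingly. The fibres of $\pi$ are closed manifolds homotopy equivalent to $S^3$, so they have dimension $3$. Moreover $\pi$ has a section $s$.

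Let $\zeta$ be the pullback along $s$ of the vertical tangent bundle. It has rank $3$, so its total Pontryagin class is $1+y$ with $y\in H^4(B';\Z)\cong H^4(B;\Z)$. The bundle $\Tan B'\oplus\zeta\cong s^*\Tan L$ is stably pulled back from $N'$, whose reduced cohomology lies in odd degrees. Hence $\cL(\Tan B')=\cL(\zeta)^{-1}$. The signature theorem and \eqref{eq:tanh} give \eqref{eq:signature}.

(2) We use simply connected surgery in the following form \cite[\S II.1]{BroS}. Consider a degree-one normal map from a compact smooth $4i$-manifold, $i\geq2$, to a simply connected Poincar\'e pair, which is a homotopy equivalence on the boundary. If the two signatures agree, it is normally bordant relative to the boundary to a homotopy equivalence.

Choose $\zeta$ as in Lemma \ref{lem:kappa} with $p_1(\zeta)=y$. Its Euler class vanishes, so $p_2(\zeta)=e(\zeta)^2=0$. Use $S(\zeta)\simeq B\times S^3$ to write the d\'ecollage of $\C(B)$ as $B\leftarrow S(\zeta)\to N$, and replace $N$ by the mapping cylinder. Then $(N,S(\zeta))$ is a Poincar\'e pair of dimension $20$. The union $D(\zeta)\cup_{S(\zeta)}N$ is the classifying space of $\C(B)$, so it receives a homotopy equivalence from $S^{20}$. Make this map transverse to the zero section. We obtain a decomposition $S^{20}=D(\zeta|_{B_1})\cup N_1$ and degree-one normal maps
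\[
 B_1\longrightarrow B,\qquad(N_1,\partial N_1)\longrightarrow(N,S(\zeta)).
\]
The first is covered by a map from the normal bundle of $B_1$ to $\zeta$, and the second by the stable framing of the sphere.

By \eqref{eq:tanh} and \eqref{eq:signature}, $\sign(B_1)=\langle\cL(\zeta)^{-1},[B]\rangle=\sign(B)$. So there is a normal bordism $U\to B$ from $B_1$ to a homotopy equivalence $B'\to B$. Then $S^{20}\times[0,1]\cup D(\zeta|_U)$ is a stably framed bordism from $S^{20}$ to $D(\zeta|_{B'})\cup N_2$, where $N_2=N_1\cup S(\zeta|_U)$. The induced degree-one normal map $(N_2,\partial N_2)\to(N,S(\zeta))$ is a homotopy equivalence on the boundary. Both $B'$ and $N$ have vanishing cohomology in degree $10$. Hence $D(\zeta|_{B'})$ and $N$ have signature zero, and by Novikov additivity $\sign(N_2)=\sign(S^{20})=0$.

A second application of surgery gives a compact smooth manifold $N'$ with boundary $S(\zeta|_{B'})$, and an equivalence of spans
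\[
 \bigl(B'\leftarrow S(\zeta|_{B'})\to N'\bigr)\simeq\bigl(B\leftarrow S(\zeta)\to N\bigr).
\]
So $\C(B)$ is the EPC of the smooth homotopy sphere $D(\zeta|_{B'})\cup N'$ stratified by $B'$. Connected sum with the inverse homotopy sphere, inside $N'$, makes the ambient manifold standard and does not change the EPC.
\end{proof}

The two halves of Proposition \ref{prop:equation} differ by the factor $\kappa$. We close this gap by the choice of the quartic form.

\begin{lemma}\label{lem:quartic}
There is an algorithm which assigns to each integer polynomial $f$ an integral quartic form $\Psi$ such that the following are equivalent: $f$ has an integer zero; $\Psi$ takes the value $1$ on an integer vector; $\Psi$ takes the value $\kappa^4$ on an integer vector.
\end{lemma}

\begin{proof}
By introducing variables for the intermediate products, replace $f=0$ by a system of equations of degree at most $2$ which has an integer solution exactly when $f$ has an integer zero. For each variable $z$ of this system, add new variables $z^{(1)},\dots,z^{(\kappa)}$ and the equations $z^{(1)}=z^2$ and $z^{(i+1)}=(z^{(i)})^2$. In a solution of the enlarged system with values in $\frac1\kappa\Z$, the denominator $b$ of $z$ satisfies $b^{2^\kappa}\mid\kappa$, so $b=1$. Every such solution is therefore integral.

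Homogenise the equations to quadratic forms $q_1,\dots,q_e$, using a new variable $y_0$, and put
\[
 \Psi=y_0^4+(\kappa^4+1)\sum_iq_i^2.
\]
An integer solution of the system, together with $y_0=1$, gives a vector $x$ with $\Psi(x)=1$. If $\Psi(x)=1$, then $\Psi(\kappa x)=\kappa^4$. If $\Psi(y)=\kappa^4$, then all $q_i(y)$ vanish and $y_0=\pm\kappa$. So $y/y_0$ is a solution with values in $\frac1\kappa\Z$, and $f$ has an integer zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
The integer $\kappa$ is fixed once and for all. Given $f$, compute $\Psi$ by Lemma \ref{lem:quartic}. Then compute $B_f$ by Lemma \ref{lem:supply}, with $\Phi=945\,\Psi$ and $t=62\kappa^4$. Lemma \ref{lem:span} gives the stated properties of $\C_f=\C(B_f)$. Since $\frac{62}{2835}\cdot24\cdot945=496=8\cdot62$, equation \eqref{eq:signature} reads
\[
 \Psi(y)=\kappa^4.
\]
If $f$ has an integer zero, then $\Psi(x)=1$ for some $x$, and $y=\kappa x$ is a solution. So (1) implies (2) by Proposition \ref{prop:equation}(2). Clearly (2) implies (3). Finally, (3) implies (1) by Proposition \ref{prop:equation}(1) and Lemma \ref{lem:quartic}.

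By \eqref{eq:radial}, the EPC of the suspension of a compact conically stratified space $Z$ is the join $S^0\star\Exit(Z)$. The suspension of a compact CSS is a compact CSS, so (3) implies (4). Conversely, suppose that $S^0\star\C_f\simeq\Exit(X)$ for any CSS $X$. Choose a chart $\R^k\times C(Z)$ of $X$ centred at a point corresponding to an object of $S^0$. Then $Z$ is a compact CSS, and $\C_f\simeq\Exit(Z)$ by \eqref{eq:radial}. So (4) implies (3).
\end{proof}

\end{document}
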